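\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,amscd}

\title{A Short Proof of the Splitting Theorem\\ for Multiaxial $U(n)$-Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\trf}{trf}

\newcommand{\sub}{\subset}
\newcommand{\pa}{\partial}
\newcommand{\bb}{\mathbb}
\newcommand{\BQ}{{\mathbb L}^{\mathrm{BQ}}}
\newcommand{\alg}{\mathrm{alg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\begin{document}
\maketitle

\section{Introduction}

Few actions of positive dimensional groups on manifolds have been classified. Among them are the multiaxial actions of the unitary group, which look locally like sums of the defining representation and the trivial one. The smooth theory goes back to Davis and Hsiang \cite{davis,dh}. In the topological category, Cappell, Weinberger and Yan \cite{cwy} proved that the isovariant structure set is a direct sum of classical structure sets, one for every second orbit type. This paper gives a shorter proof of their theorem.

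Let $\rho_n$ be the defining representation of $U(n)$ and $\epsilon$ the trivial real representation. A closed topological $U(n)$-manifold $M$ is {\em modeled on $k\rho_n\oplus j\epsilon$} if it is covered by invariant open sets that are equivariantly homeomorphic to open subsets of this representation. Put $X=M/U(n)$. The {\em closed stratum} $X_{-i}$ is the image of $M^{U(i)}$ in $X$, and the {\em pure stratum} is $X^{-i}=X_{-i}-X_{-i-1}$. The pure stratum is the interior of a compact manifold $\bar{X}^{-i}$.

The structure set $S_{U(n)}(M)$ classifies the $U(n)$-manifolds equipped with an isovariant simple homotopy equivalence to $M$. By \cite{we}, it equals the stratified structure set $S(X)$, which is $\pi_0$ of a spectrum ${\bb S}(X)$. We keep the conventions of \cite{cwy}. Thus structures are $s$-cobordism classes with homology manifolds allowed, and the boundary may vary in $S(\bar{X}^{-i},\pa\bar{X}^{-i})$. As there, the geometric meaning of these groups is subject to the usual provisos of surgery theory in low dimensions.

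For a space $A$, let ${\bb L}_d(A)$ be the simple surgery spectrum of its fundamental groupoid, indexed so that $\pi_q{\bb L}_d(A)=L_{d+q}(A)$. Let ${\bb L}_d(A,B)$ be the cofibre of ${\bb L}_d(B)\to{\bb L}_d(A)$. Orientation characters are omitted from the notation.

\begin{definition*}
For $d=\dim A$, the spectrum ${\bb S}^{\alg}(A,B)$ is the homotopy fibre of the assembly map ${\bb H}(A,B;{\bb L}_d(\mathrm{pt}))\to{\bb L}_d(A,B)$ of \cite{ra}, and $S^{\alg}(A,B)$ is its $\pi_0$. An empty $B$ is not written.
\end{definition*}

The following is the main theorem of Cappell, Weinberger and Yan \cite[Theorem 1.1]{cwy}.

\begin{theorem}\label{main}
Let $M$ be modeled on $k\rho_n\oplus j\epsilon$, with orbit space $X$.
\begin{enumerate}
\item For $k\ge n$ and $k-n$ even, there are natural isomorphisms
\[
S_{U(n)}(M)
\cong\bigoplus_{i\ge 0}S(\bar{X}^{-2i},\pa\bar{X}^{-2i})
\cong\bigoplus_{i\ge 0}S^{\alg}(X_{-2i},X_{-2i-1}).
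\]
\item For $k\ge n$ and $k-n$ odd, assume that $M=W^{U(1)}$ for a $U(n+1)$-manifold $W$ modeled on $k\rho_{n+1}\oplus j\epsilon$. Then there are natural isomorphisms
\begin{align*}
S_{U(n)}(M)
&\cong S^{\alg}(X)\oplus\bigoplus_{i\ge 1}S(\bar{X}^{-2i+1},\pa\bar{X}^{-2i+1})\\
&\cong S^{\alg}(X)\oplus\bigoplus_{i\ge 1}S^{\alg}(X_{-2i+1},X_{-2i}).
\end{align*}
\item For $k\le n$, we have $S_{U(n)}(M)=S_{U(k)}(M^{U(n-k)})$, and $M^{U(n-k)}$ is modeled on $k\rho_k\oplus j\epsilon$, so that part 1 applies to it.
\end{enumerate}
\end{theorem}

The splittings are induced by natural maps of surgery spectra. When $k-n+i$ is even, they turn the restriction to $M^{U(i)}$ into the projection onto the summands belonging to $X_{-i}$.

The proof in \cite{cwy} begins with the even case. It removes a regular neighborhood of $X_{-2}$ and shows that the frontier, a space with two strata, has contractible surgery spectrum. This uses periodicity, the $\pi$-$\pi$ theorem, and a study of fundamental groups in stratified systems of fibrations. The odd splitting is deduced from the even one. The summands are then identified by computing the local coefficients of a homology theory, once for each parity.

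We take the two cases in the opposite order, because in the odd case the retraction can be written down. Suppose the link of $X^{-1}$ in $X$ is ${\bb C}P^r$ with $r$ even. Given a surgery problem over the {\em whole} singular set $X_{-1}$, transfer it to $\pa\bar{X}^0$ and map the result back to $X_{-1}$, now regarded as a space without strata. On problems supported in $X^{-1}$ this is the periodicity isomorphism, so it splits the surgery spectrum of $X_{-1}$. The same transfer attaches the top stratum of $X$, so the splitting for $X$ follows by taking a pullback. No neighborhood of $X_{-2}$ has to be analyzed. Moreover, the summands arise as ordinary surgery spectra of spaces and pairs, so their assembly maps are already the ones that define $S^{\alg}$. The one fact needed about fundamental groups is proved by extending covering spaces.

The results we quote are the foundations of stratified surgery \cite{bq,quinn,we} and the transfer formula of L\"uck and Ranicki \cite{lr}, all of which are also used in \cite{cwy}. From \cite{cwy} we take the ideas of pairing adjacent strata by periodicity and of passing from surgery spectra to structure sets by naturality. For semifree circle actions, the role of the parity of $r$ was found by Cappell and Weinberger \cite{cw}. Replacing a pure stratum by its closure is a device from the theory of supernormal spaces \cite[Chapter 12]{we}; see also \cite{cwyf}. That the local surgery spectra of multiaxial actions tend to decompose was noted in \cite[Section 6]{hw}.

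Section \ref{strata} describes the orbit space, and Section \ref{homotopy} treats fundamental groups. The splitting is proved for stratified spaces in Section \ref{decomposition}, with no use of local linearity, and Theorem \ref{main} is deduced in Section \ref{structure}.

\section{Strata of the Orbit Space}\label{strata}

Let $U(i)$ act on the first $i$ coordinates of ${\bb C}^n$, and let $U(n-i)$ act on the others. Taking fixed points in the model shows that $M^{U(i)}$ is a $U(n-i)$-manifold modeled on $k\rho_{n-i}\oplus j\epsilon$. The first lemma is \cite[Lemma 2.1]{cwy}, and we include a condensed form of its proof.

\begin{lemma}\label{fixed}
The map $M^{U(i)}/U(n-i)\to X_{-i}$ is a stratified homeomorphism.
\end{lemma}

\begin{proof}
The map is closed, surjective and stratum preserving. Suppose $x$ and $gx$ both lie in $M^{U(i)}$. The isotropy group of $x$ is the unitary group of a subspace $P\sub{\bb C}^n$, and $P$ contains both ${\bb C}^i$ and $g^{-1}{\bb C}^i$. Choose $h$ in this group that agrees with $g^{-1}$ on ${\bb C}^i$. Then $gh\in U(n-i)$ and $ghx=gx$. So the map is injective.
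\end{proof}

We recall Quinn's terminology \cite{quinn}, for a finitely filtered space whose pure strata are manifolds. For $l>i$, the {\em homotopy link} of $X^{-l}$ in $X^{-i}\cup X^{-l}$ is the space of paths that start in $X^{-l}$ and lie in $X^{-i}$ at all later times. The space is {\em homotopically stratified} if, for all $l>i$, the initial point map from this homotopy link to $X^{-l}$ is a fibration, and $X^{-l}$ is {\em tame}. Tameness means that a neighborhood of $X^{-l}$ in $X^{-i}\cup X^{-l}$ can be deformed into $X^{-l}$, keeping $X^{-l}$ fixed and the other points in $X^{-i}$ until the last moment.

The fibres of these link fibrations are called the {\em pure strata of the links}. The two conditions, and the homotopy types of the fibres, are inherited by open subsets and closed strata. The conditions hold for spaces that are locally a product of ${\bb R}^p$ with an open cone $cL$, and the fibres then have the homotopy types of the pure strata of $L$. We say {\em $1$-connected} for nonempty, connected and simply connected.

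\begin{lemma}\label{link}
If $k\ge n$, then $X$ is homotopically stratified, and the pure strata of its links are $1$-connected. The link fibration of $X^{-i-1}$ in $X_{-i}$ has fibre ${\bb C}P^{k-n+i}$ up to homotopy, and its fibre transport is trivial.
\end{lemma}

\begin{proof}
We use the classical description of the local model by Gram matrices (see \cite{davis}). At a point with isotropy group $U(l)$, the tangent space of the orbit is $(n-l)\rho_l$ plus a trivial representation. The slice is therefore $m\rho_l\oplus{\bb R}^p$, where $m=k-n+l\ge l$. View $m\rho_l$ as the space of $l\times m$ matrices. The map $A\mapsto A^*A$ identifies $m\rho_l/U(l)$ with the cone of positive semidefinite Hermitian $m\times m$ matrices of rank at most $l$. So $X$ is locally the product of ${\bb R}^p$ with this cone, and $X^{-i}$ corresponds to rank $l-i$.

The matrices of rank $l-i$ fibre, by taking the image, over the Grassmannian of $(l-i)$-planes in ${\bb C}^m$. The fibre is the convex set of positive definite forms on a plane. Hence the pure strata of the links are homotopy equivalent to complex Grassmannians, which are $1$-connected. For $l=i+1$ the Grassmannian is ${\bb C}P^{k-n+i}$.

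For the fibre transport we may assume $i=0$, by Lemma \ref{fixed}. Put $r=k-n$. The free orbits form a principal $U(n)$-bundle over $X^0$, whose restriction to a link ${\bb C}P^r$ is $U(n)\times_{U(1)}S^{2r+1}$. Its first Chern class thus gives a class on the total space of the link fibration that generates $H^2$ of each fibre. So transport around a loop is the identity on $H^2({\bb C}P^r)$. Since ${\bb C}P^r\to{\bb C}P^\infty$ is $(2r+1)$-connected, such a map is homotopic to the identity.
\end{proof}

\section{Homotopy Properties of the Strata}\label{homotopy}

In this section and the next, $X=X_0\supset X_{-1}\supset\dotsb$ is any compact homotopically stratified space such that the pure strata of all links are $1$-connected. For an open subset $U$, write $U_{-i}=U\cap X_{-i}$ and $U^{-i}=U\cap X^{-i}$.

\begin{lemma}\label{fund}
For every open $U\sub X$ and every $i$, the inclusion $U^{-i}\to U_{-i}$ induces an equivalence of fundamental groupoids.
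\end{lemma}

\begin{proof}
Since $X_{-i}$ satisfies the same hypotheses as $X$, we may assume $i=0$. We use the following local property.
\begin{quote}
$(*)$ Each point $x$ of an open set $O$ has a connected open neighborhood $V\sub O$ such that $V^0$ is nonempty and $V^0\to O^0$ factors up to homotopy through a $1$-connected space.
\end{quote}
In an orbit space, take a cone neighborhood, for which $V^0$ is itself $1$-connected. In general, let $x\in O^{-l}$. If $l=0$, take a ball. Otherwise, for small $V$, tameness lifts $V^0\to O^0$ to the part of the homotopy link of $O^{-l}$ in $O^0\cup O^{-l}$ that lies over a ball about $x$. This part is homotopy equivalent to the fibre, and so is $1$-connected. The set $V^0$ is nonempty because the fibre is.

By $(*)$, each point of $O$ has a neighborhood that meets exactly one component of $O^0$. As $O^0$ is dense, this component is a locally constant function of the point. Hence $O^0$ is connected whenever $O$ is. It follows that the direct image of a constant sheaf of sets under any inclusion $V^0\to V$ is constant, with the same stalk.

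Let $u\colon U^0\to U$ be the inclusion. By $(*)$, a locally constant sheaf $F$ on $U^0$ is constant on $V^0$, for some neighborhood $V$ of each point of $U$. So $u_*F$ is locally constant, and $u^*u_*F=F$. Likewise $u_*u^*G=G$ for locally constant $G$ on $U$. Thus $u^*$ is an equivalence between the categories of covering spaces. Both spaces are locally contractible, so the lemma follows.
\end{proof}

The hypothesis on the links also gives mapping cylinder neighborhoods \cite{quinn}, and this is how the manifolds $\bar{X}^{-i}$ in Theorem \ref{main} are defined. For the top stratum, it means that $X$ is obtained by attaching a compact manifold $\bar{X}^0$ with interior $X^0$ to $X_{-1}$ along its boundary. Denote the resulting map by
\[
c\colon(\bar{X}^0,\pa\bar{X}^0)\to(X,X_{-1}).
\]
The image $N$ of an open collar is an open subset of $X$, and the inclusion $N^0\to N$ is, up to homotopy, the map $c\colon\pa\bar{X}^0\to X_{-1}$. Lemma \ref{fund} for $U=X$ and $U=N$ therefore shows that $c$ induces an equivalence on the surgery spectra of the two pairs. By excision it induces one on their homology, and hence on the fibres of assembly. For a compact manifold with boundary, this fibre is the structure spectrum \cite{bfmw,ra}. So
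\begin{equation}\label{closure}
{\bb S}(\bar{X}^0,\pa\bar{X}^0)\simeq{\bb S}^{\alg}(X,X_{-1}).
\end{equation}
Here $X$ carries the orientation character of $X^0$, which extends uniquely by Lemma \ref{fund}.

\section{Decomposition by the Transfer}\label{decomposition}

We keep the hypotheses of Section \ref{homotopy}. Both parities in Theorem \ref{main} come from the following result.

\begin{theorem}\label{split}
Suppose the link fibration of $X^{-1}$ in $X$ has trivial fibre transport, and its fibre is homotopy equivalent to ${\bb C}P^r$ with $r$ even. Then there are natural equivalences
\begin{align}
{\bb S}(X_{-1})&\simeq{\bb S}^{\alg}(X_{-1})\oplus{\bb S}(X_{-2}),\label{odd}\\
{\bb S}(X)&\simeq{\bb S}^{\alg}(X,X_{-1})\oplus{\bb S}(X_{-2}),\label{even}
\end{align}
whose second components are the restriction maps.
\end{theorem}

Let $d=\dim X^0$ and $e=\dim X^{-1}=d-1-2r$. The link fibration is oriented and has $1$-connected fibre, so the orientation character of $X$ restricts to that of $X^{-1}$. For open $U\sub X$, put $\bar{U}^0=c^{-1}(U)$. This is a manifold with interior $U^0$. We use three standard results.

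\medskip

\noindent{\bf (A) The stratified surgery spectrum} \cite{bq}, \cite[Chapters 6 and 7]{we}. The Browder--Quinn spectrum $\BQ(U)$ is the cobordism spectrum of compact stratified surgery problems over $U$. Such a problem consists of a stratified problem over $U_{-1}$, together with an ordinary problem over $(\bar{U}^0,\pa\bar{U}^0)$ whose boundary is the transfer of the first. Accordingly there is a map of fibration sequences, natural for inclusions of open sets,
\[
\begin{CD}
{\bb L}_d(U^0) @>>> \BQ(U) @>{\res}>> \BQ(U_{-1})\\
@VV{\simeq}V @VVV @VV{\trf}V\\
{\bb L}_d(\bar{U}^0) @>>> {\bb L}_d(\bar{U}^0,\pa\bar{U}^0) @>{\pa}>> {\bb L}_{d-1}(\pa\bar{U}^0).
\end{CD}
\]
The first map of the top row is induced by the open inclusion $U^0\sub U$. If $U_{-2}$ is empty, then $c\colon\pa\bar{U}^0\to U^{-1}$ is the link fibration up to homotopy, and $\trf$ is its ordinary surgery transfer.

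\medskip

\noindent{\bf (B) The stratified surgery fibration} \cite[Chapters 6 and 8]{we}. A covariant functor $F$ from the open subsets of $X$ to spectra has an assembly map ${\bb H}(X;F)\to F(X)$. Its homotopy fibre ${\bb S}(X;F)$ is functorial in $F$, and preserves equivalences and finite sums. Since the pure strata of the links are $1$-connected, Weinberger's theorem needs no $K$-theoretic correction. It says that, compatibly with restriction to closed strata,
\[
{\bb S}(X;F)\simeq{\bb S}(X_{-i})\quad\text{for }F(U)=\BQ(U_{-i}).
\]

\noindent{\bf (C) The transfer formula} \cite{lr}. Let $p\colon E\to B$ be a fibration with trivial fibre transport and fibre homotopy equivalent to ${\bb C}P^r$. Then $p_*\trf\colon L_q(B)\to L_{q+2r}(B)$ is the product with ${\bb C}P^r$. For $r$ even this is the periodicity isomorphism \cite[Theorem 9.9]{wall}, \cite{ra2}.\footnote{Whether $p_*\trf$ is an isomorphism does not depend on using simple or homotopy $L$-groups. On Whitehead groups it is multiplication by the odd number $\chi({\bb C}P^r)=r+1$ \cite{luck}, so it is the identity on the Tate cohomology terms of the Rothenberg sequence.}

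\medskip

Compose the vertical maps in (A) with the maps induced by $c$. This gives a natural map of fibration sequences
\begin{equation}\label{diagram}
\begin{CD}
{\bb L}_d(U^0) @>>> \BQ(U) @>{\res}>> \BQ(U_{-1})\\
@VVV @VV{\phi}V @VV{t}V\\
{\bb L}_d(U) @>>> {\bb L}_d(U,U_{-1}) @>{\pa}>> {\bb L}_{d-1}(U_{-1}),
\end{CD}
\end{equation}
where $t=c_*\trf$. In the bottom row, $U$ and $U_{-1}$ are spaces with their strata forgotten. We first prove the counterpart of Theorem \ref{split} for surgery spectra.

\begin{proposition}\label{key}
Under the hypotheses of Theorem \ref{split}, the maps
\begin{align*}
(t,\res)&\colon\BQ(U_{-1})\to{\bb L}_{d-1}(U_{-1})\oplus\BQ(U_{-2}),\\
(\phi,\res)&\colon\BQ(U)\to{\bb L}_d(U,U_{-1})\oplus\BQ(U_{-2})
\end{align*}
are equivalences for every open $U\sub X$.
\end{proposition}

\begin{proof}
By (A) for the space $X_{-1}$, there is a fibration sequence
\[
{\bb L}_e(U^{-1})\xrightarrow{\iota}\BQ(U_{-1})\xrightarrow{\res}\BQ(U_{-2}).
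\]
The naturality of $t$ for the inclusion $U-U_{-2}\sub U$ says that $t\iota$ is the composition
\[
{\bb L}_e(U^{-1})\xrightarrow{p_*\trf}{\bb L}_{d-1}(U^{-1})\longrightarrow{\bb L}_{d-1}(U_{-1}),
\]
where $p$ is the link fibration over $U^{-1}$. The first map is an equivalence by (C), and the second by Lemma \ref{fund}. So $t$ restricts to an equivalence on the fibre of $\res$, and $(t,\res)$ is an equivalence by the five lemma.

The left vertical map in \eqref{diagram} is an equivalence by Lemma \ref{fund}, so the right square is a homotopy pullback. We have just identified $t$ with the projection of a product whose other factor is $\BQ(U_{-2})$. The same then holds for its pullback $\phi$, which means that $(\phi,\res)$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Apply ${\bb S}(X;-)$ to the two equivalences of functors in Proposition \ref{key}. By (B), each term $\BQ(U_{-i})$ gives ${\bb S}(X_{-i})$. Each closed stratum $A$ is locally contractible, so the assembly map of the functor $U\mapsto{\bb L}_d(U\cap A)$ is the ordinary assembly map of $A$. Therefore the term ${\bb L}_d(U,U_{-1})$ gives ${\bb S}^{\alg}(X,X_{-1})$. Finally, $d-1-e=2r$ is a multiple of $4$, so ${\bb L}_{d-1}(U_{-1})$ is naturally equivalent to ${\bb L}_e(U_{-1})$, and gives ${\bb S}^{\alg}(X_{-1})$.
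\end{proof}

\section{Structure Sets of Multiaxial Manifolds}\label{structure}

We return to the orbit space $X=M/U(n)$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $k\ge n$. When $k-n+i$ is even, Lemma \ref{link} shows that Theorem \ref{split} applies to $X_{-i}$, the condition on the link fibration being vacuous if $X_{-i-1}$ is empty. Then \eqref{even} and \eqref{closure} give
\begin{equation}\label{step}
\begin{aligned}
{\bb S}(X_{-i})&\simeq{\bb S}^{\alg}(X_{-i},X_{-i-1})\oplus{\bb S}(X_{-i-2})\\
&\simeq{\bb S}(\bar{X}^{-i},\pa\bar{X}^{-i})\oplus{\bb S}(X_{-i-2}).
\end{aligned}
\end{equation}
If $k-n$ is even, apply \eqref{step} for $i=0,2,4,\dotsc$ until the strata are empty, and take $\pi_0$. This proves part 1.

If $k-n$ is odd, then $k\ge n+1$ and $k-(n+1)$ is even, so Theorem \ref{split} applies to $Y=W/U(n+1)$. By Lemma \ref{fixed}, we have $Y_{-1}=X$ and $Y_{-2}=X_{-1}$. The splitting \eqref{odd} for $Y$ thus reads
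\[
{\bb S}(X)\simeq{\bb S}^{\alg}(X)\oplus{\bb S}(X_{-1}).
\]
Applying \eqref{step} for $i=1,3,5,\dotsc$ and taking $\pi_0$ proves part 2. In every splitting used, the map to the last summand is the restriction. This gives the compatibility with fixed sets stated after the theorem.

If $k\le n$, then any $k$ vectors in ${\bb C}^n$ are fixed by a conjugate of $U(n-k)$. Hence $X=X_{-(n-k)}$, which is $M^{U(n-k)}/U(k)$ by Lemma \ref{fixed}. The two actions have the same stratified orbit space, and therefore the same structure set. We saw in Section \ref{strata} that $M^{U(n-k)}$ is modeled on $k\rho_k\oplus j\epsilon$. This proves part 3.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bq}
W. Browder, F. Quinn: A surgery theory for $G$-manifolds and stratified sets. In: {\em Manifolds, Tokyo 1973}, Univ. of Tokyo Press, 1975, 27--36.

\bibitem{bfmw}
J. Bryant, S. Ferry, W. Mio, S. Weinberger: Topology of homology manifolds. {\em Ann. of Math.} {\bf 143} (1996), 435--467.

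\bibitem{cw}
S. Cappell, S. Weinberger: Replacement of fixed sets and of their normal representations in transformation groups of manifolds. In: {\em Prospects in Topology}, Ann. of Math. Studies 138, Princeton Univ. Press, 1995, 67--109.

\bibitem{cwyf}
S. Cappell, S. Weinberger, M. Yan: Functoriality of isovariant homotopy classification. arXiv:0909.5005.

\bibitem{cwy}
S. Cappell, S. Weinberger, M. Yan: Topological classification of multiaxial $U(n)$-actions (with an appendix by J. Bass). {\em J. Eur. Math. Soc.} {\bf 17} (2015), 2175--2208. Numbering refers to arXiv:1108.2336.

\bibitem{davis}
M. Davis: {\em Multiaxial Actions on Manifolds}. Lecture Notes in Math. 643, Springer, 1978.

\bibitem{dh}
M. Davis, W. C. Hsiang: Concordance classes of regular $U_n$ and $Sp_n$ actions on homotopy spheres. {\em Ann. of Math.} {\bf 105} (1977), 325--341.

\bibitem{hw}
B. Hughes, S. Weinberger: Surgery and stratified spaces. In: {\em Surveys on Surgery Theory, Vol. 2}, Ann. of Math. Studies 149, Princeton Univ. Press, 2001. arXiv:math/9807156.

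\bibitem{luck}
W. L\"uck: The transfer maps induced in the algebraic $K_0$- and $K_1$-groups by a fibration I. {\em Math. Scand.} {\bf 59} (1986), 93--121.

\bibitem{lr}
W. L\"uck, A. Ranicki: Surgery obstructions of fibre bundles. {\em J. Pure Appl. Algebra} {\bf 81} (1992), 139--189.

\bibitem{quinn}
F. Quinn: Homotopically stratified sets. {\em J. Amer. Math. Soc.} {\bf 1} (1988), 441--499.

\bibitem{ra2}
A. Ranicki: The algebraic theory of surgery II. Applications to topology. {\em Proc. London Math. Soc.} {\bf 40} (1980), 193--283.

\bibitem{ra}
A. Ranicki: {\em Algebraic $L$-Theory and Topological Manifolds}. Cambridge Univ. Press, 1992.

\bibitem{wall}
C. T. C. Wall: {\em Surgery on Compact Manifolds}. Second edition, Amer. Math. Soc., 1999.

\bibitem{we}
S. Weinberger: {\em The Topological Classification of Stratified Spaces}. Univ. of Chicago Press, 1994.

\end{thebibliography}

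\end{document}
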